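# A short proof of the Bakonyi–Timotin extension theorem, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakonyi and Timotin proved that an operator-valued positive definite function on a subset of an amenable group extends to the whole group if the associated Cayley graph is chordal. We give a short proof that uses no matrix completion theorem and no structure theory of chordal graphs. Chordality enters once, through its definition. We also prove the converse, which they conjectured.

## 1. Introduction

Let $G$ be a group and let $S\subset G$ satisfy $e\in S=S^{-1}$. Write $x\sim y$ if $x^{-1}y\in S$; in particular, $x\sim x$. The Cayley graph $\Gamma(G,S)$ joins distinct $x,y$ when $x\sim y$. It is *chordal* if it has no chordless cycle of length at least 4. A *clique* is a set $C$ with $x\sim y$ for all $x,y\in C$.

Let $H$ be any complex Hilbert space. A function $\phi:S\to B(H)$ is *positive definite* if $[\phi(x^{-1}y)]_{x,y\in C}\ge0$ for every finite clique $C$. For $S=G$ this is the usual notion. Groups are discrete except in Section 4.2, which discusses locally compact groups. No countability is assumed.

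**Theorem 1** (Bakonyi–Timotin [3, Theorem 2.1]). *If $G$ is amenable and $\Gamma(G,S)$ is chordal, then every positive definite $\phi:S\to B(H)$ extends to a positive definite $\Phi:G\to B(H)$.*

### Previous proofs

The proof in [3] quotes Timotin's completion theorem [13] for operator matrices on infinite chordal graphs, and then averages. Levene, Lin and Todorov [10, Theorem 5.9] gave a second proof, stated for scalar functions, which performs the completion with Schur multipliers. Written out in full, the completion approach has four stages.

1. Prove a structure theorem for finite chordal graphs, providing clique separators, simplicial vertices or an elimination ordering. This goes back to Dirac [4].
2. Use it to complete finite partially positive matrices. This is due to Grone, Johnson, Sá and Wolkowicz [6]. Dual and operator versions are in [1, 11], and Kakimura [8] gave a short direct proof of the dual version.
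3. Pass by compactness to a positive kernel on $G\times G$.
4. Average this kernel with an invariant mean, and check that the result is positive definite.

### What is new

We construct neither a completion nor a kernel. We prove one inequality about finitely many matrices and evaluate it on Følner sets.

The inequality, Lemma 2, could be deduced from [1, 11]. The new point is its proof. We split the matrices by a single orthogonal projection, attached to an *arbitrary* vertex that has a non-neighbour. No special vertex, separator or ordering has to be found, and no operator has to be inverted.

We also prove the converse of Theorem 1, for all groups (Theorem 3). This is Conjecture 2.4 of [3], and I know of no earlier proof.

### Tools

We use two textbook facts, neither of which concerns graphs.

* **Følner's condition** [5], which [3] also uses as a definition of amenability. The group $G$ is amenable if and only if there is a net of nonempty finite sets $F\subset G$ with $|F\cap Fg|/|F|\to1$ for every $g\in G$.
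* **Arveson's Hahn–Banach theorem** [2]. A completely positive map from a unital self-adjoint subspace of a unital $C^*$-algebra into $B(H)$ extends to a completely positive map on the algebra.

The second is only a convenience: Section 4.1 replaces it with the scalar Hahn–Banach theorem.

Treating extension problems by duality is classical; see Rudin [12], Paulsen, Power and Smith [11], and the recent account [7]. The chordless cycle in the last step of Lemma 2 is the one familiar from [4, 9].

## 2. Proof of Theorem 1

Assume that $\Gamma(G,S)$ is chordal and that $\phi:S\to B(H)$ is positive definite.

**Lemma 2.** *Let $F\subset G$ be finite, and let $u=(u_x)_{x\in F}$ be a family of complex $m\times n$ matrices such that*
$$u_x^*u_y=0\quad\text{whenever }x\not\sim y. \tag{1}$$
*Then*
$$Q(u):=\sum_{x,y\in F,\ x\sim y}u_x^*u_y\otimes\phi(x^{-1}y)\ \ge\ 0 .$$

*Proof.* We use induction on $|F|$. If $F$ is a clique, then by the hypothesis on $\phi$,
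$$Q(u)=\sum_{x,y\in F}(u_x\otimes I)^*\,\bigl(I\otimes\phi(x^{-1}y)\bigr)\,(u_y\otimes I)\ge0.$$

Otherwise, take any $a\in F$ for which $W=\{w\in F:w\not\sim a\}$ is nonempty. Let $P$ be the orthogonal projection of $\mathbb C^m$ onto the span of the columns of the $u_w$, $w\in W$. Then
$$Q(u)=Q(Pu)+Q((I-P)u),\qquad Pu_a=0,\qquad (I-P)u_w=0\quad(w\in W).$$
Each of the families $Pu$ and $(I-P)u$ has a zero member, which can be discarded. By induction, it remains to show that both satisfy (1), that is, that $u_x^*Pu_y=0$ whenever $x\not\sim y$.

If $x$ or $y$ lies in $W$, then $u_x^*Pu_y=u_x^*u_y=0$. Otherwise $x$ and $y$ are neighbours of $a$. Now $P$ is the range projection of the positive matrix $T=\sum_{w\in W}u_wu_w^*$, so it is a polynomial in $T$ without constant term. Hence $u_x^*Pu_y$ is a linear combination of products
$$(u_x^*u_{w_1})(u_{w_1}^*u_{w_2})\cdots(u_{w_k}^*u_y),\qquad k\ge1,\quad w_i\in W.$$
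If one of these were nonzero, (1) would give a walk $x\sim w_1\sim\dots\sim w_k\sim y$ with all $w_i\in W$. A shortest such walk, closed up through $a$, would be a chordless cycle of length at least 4. So all the products vanish. ∎

*Proof of Theorem 1.* Let $\rho$ be the right regular representation on $\ell^2(G)$, so that the $(x,y)$ entry of $\rho(g)$ is $1$ if $x^{-1}y=g$ and $0$ otherwise. Define a linear map $L$ on the unital self-adjoint space $\operatorname{span}\rho(S)$ by $L(\rho(g))=\phi(g)$. We claim that $L$ is completely positive. This means that for finite sums with $A_g\in M_n(\mathbb C)$,
$$\sum_{g\in S}A_g\otimes\rho(g)\ge0\quad\Longrightarrow\quad\sum_{g\in S}A_g\otimes\phi(g)\ge0. \tag{2}$$

Put $A_g=0$ for $g\notin S$. Compressing the operator on the left to a finite set $F$ gives the positive matrix $[A_{x^{-1}y}]_{x,y\in F}$. The block columns $u_x$ of its square root satisfy $u_x^*u_y=A_{x^{-1}y}$, and hence (1). By Lemma 2,
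$$0\le\frac{Q(u)}{|F|}=\sum_{g\in S}\frac{|F\cap Fg|}{|F|}\,A_g\otimes\phi(g).$$
Letting $F$ run through a Følner net proves (2).

By Arveson's theorem, extend $L$ to a completely positive map on $B(\ell^2(G))$, and set $\Phi(g)=L(\rho(g))$. Then $\Phi$ extends $\phi$, and
$$[\Phi(g_i^{-1}g_j)]_{i,j}=[L(\rho(g_i)^*\rho(g_j))]_{i,j}\ge0$$
for all $g_1,\dots,g_r\in G$. ∎

The proof of Theorem 1 is now complete and does not depend on the remaining sections.

## 3. The converse

The following is Conjecture 2.4 of [3]. (The arXiv version prints "does admit" where "does not admit" is meant.) The proof takes the standard non-completable partial matrix on a cycle and encodes it in a matrix-valued function.

**Theorem 3.** *Let $G$ be any group. If $\Gamma(G,S)$ has a chordless cycle $x_1,\dots,x_n$ with $n\ge4$, then some positive definite $\phi:S\to M_n(\mathbb C)$ has no positive definite extension to $G$.*

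*Proof.* Whenever $x_i\sim x_j$, put $k_{ij}=1$, except that $k_{1n}=k_{n1}=-1$. For $g\in S$ define
$$\phi(g)_{ij}=\begin{cases}k_{ij}&\text{if }x_i^{-1}x_j=g,\\0&\text{otherwise.}\end{cases}$$

Let $C$ be a finite clique. The rows and columns of $[\phi(c^{-1}d)]_{c,d\in C}$ are indexed by pairs $(c,i)$. Its entry at $((c,i),(d,j))$ is $k_{ij}$ if $cx_i^{-1}=dx_j^{-1}$, and $0$ otherwise. Grouping the indices by $z=cx_i^{-1}$ writes this matrix as the direct sum of the blocks
$$[k_{ij}]_{x_i,x_j\in z^{-1}C}.$$
The clique $z^{-1}C$ contains at most two vertices of the cycle. So each block is $(1)$ or $\left(\begin{smallmatrix}1&\pm1\\ \pm1&1\end{smallmatrix}\right)$, and $\phi$ is positive definite.

Suppose that $\Phi$ is a positive definite extension. The scalar matrix $[\Phi(x_i^{-1}x_j)_{ij}]_{i,j}$ is a principal submatrix of $[\Phi(x_i^{-1}x_j)]_{i,j}$, so it is the Gram matrix of some vectors $v_1,\dots,v_n$. Its $(i,j)$ entry is $k_{ij}$ whenever $x_i\sim x_j$. Thus the $v_i$ are unit vectors with $v_1=v_2=\dots=v_n=-v_1$, which is impossible. ∎

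Consequently, for amenable $G$, all operator-valued positive definite functions on $S$ extend if and only if $\Gamma(G,S)$ is chordal.

## 4. Two remarks

### 4.1. The scalar Hahn–Banach theorem suffices

Here is a way to pass from (2) to $\Phi$ without Arveson's theorem. Fix an orthonormal basis $(e_i)$ of $H$, with matrix units $E_{ij}$. Let $\mathcal V$ be the linear span of the operators $E_{ij}\otimes\rho(g)$, $g\in G$, and let $\mathcal V_S$ be the span of those with $g\in S$. Define a functional on $\mathcal V_S$ by
$$\ell(E_{ij}\otimes\rho(g))=\langle\phi(g)e_j,e_i\rangle .$$

To see that $\ell$ is positive, test (2) on the vector $\sum e_i\otimes e_i$, summed over the finitely many indices that occur. Every self-adjoint element of $\mathcal V$ is dominated by a multiple of some finite sum $\sum E_{ii}\otimes I\in\mathcal V_S$. By M. Riesz's form of the Hahn–Banach theorem, $\ell$ therefore extends to a positive functional on $\mathcal V$.

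Define sesquilinear forms on the finitely supported column vectors by $B_g(e_j,e_i)=\ell(E_{ij}\otimes\rho(g))$. For $Y=\sum_q\xi_q^{\mathsf T}\otimes\rho(g_q)$ we have
$$\sum_{p,q}B_{g_p^{-1}g_q}(\xi_q,\xi_p)=\ell(Y^*Y)\ge0 .$$
The Cauchy–Schwarz inequality gives $|B_g(\xi,\eta)|\le\|\phi(e)\|\,\|\xi\|\,\|\eta\|$. The operators $\Phi(g)$ representing the forms $B_g$ give the required extension.

### 4.2. Locally compact groups

In [3], amenability is defined for locally compact groups, but no regularity is assumed of $S$ or $\phi$. The invariant mean is applied there to a kernel that need not be measurable unless $G$ is discrete. We have therefore read the theorem as one about discrete groups, as does [10]. This includes every abelian group, such as $\mathbb R$, since these are amenable as discrete groups.

The non-discrete case with the usual continuity hypothesis also follows from Lemma 2, combined with the averaging of [3]. Suppose that $G$ is locally compact with a right invariant mean $m$, that $S$ is a neighbourhood of $e$ with $\Gamma(G,S)$ chordal, and that $\phi$ is positive definite and weakly continuous at $e$.

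For finite $F$, Lemma 2 says exactly that $E_{xy}\mapsto\phi(x^{-1}y)$ is completely positive on $\operatorname{span}\{E_{xy}:x,y\in F,\ x\sim y\}$. Extend this map to all $F\times F$ matrices by Arveson's theorem. The images of the $E_{xy}$ form a positive operator matrix with entries of norm at most $\|\phi(e)\|$. An entrywise weak cluster point as $F\uparrow G$ is a positive kernel $K(x,y)=V_x^*V_y$ on $G$, equal to $\phi(x^{-1}y)$ when $x\sim y$.

For $x\sim y$ we have
$$\|V_x\xi-V_y\xi\|^2=2\operatorname{Re}\langle(\phi(e)-\phi(x^{-1}y))\xi,\xi\rangle,$$
so $K$ is weakly continuous. We may therefore define $\Phi(g)=m_x\,K(x,xg)$ in the weak sense. This function extends $\phi$, and it is positive definite because $\Phi(g^{-1}h)=m_x\,K(xg,xh)$.
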